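\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}

\def\ES#1{\EuScript{#1}}
\def\bs#1{\boldsymbol{#1}}
\def\tr{\operatorname{trace}}
\def\vol{\operatorname{vol}}
\def\OO{{\bf O}}

\newtheorem*{thm}{Theorem}
\newtheorem*{thmstar}{Theorem*}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\title{Transfer of Bernstein elements\\ and centers of depth zero Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a non--Archimedean local field, $G$ a split connected reductive $F$--group, and $G'$ a split endoscopic group of $G$. Lemaire and Mishra found an explicit transfer for the central functions in the Hecke algebra of a depth zero principal series block of $G(F)$. We give a short proof of their theorem, by showing that each Bernstein element $\theta_t$ of the pro--$p$ Iwahori Hecke algebra transfers to a sum of Bernstein elements of $G'(F)$. For $t$ strictly dominant this is a direct computation. Since the $\theta_t$ are invertible, the general case follows from the Cayley--Hamilton theorem on spaces of cusp forms. The only matching result we assume is the fundamental lemma for the unit at almost all places. The proof works in every characteristic, and needs no restriction on $p$ besides the validity of that lemma.
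\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\noindent{\bf 0.1.} --- Let $F$ be a non--Archimedean local field of residual characteristic $p$, and $G'$ an endoscopic group of a connected reductive $F$--group $G$. Few functions on $G(F)$ have a transfer to $G'(F)$ that one can write down. Among them are the spherical functions, by the fundamental lemma, and the Deligne--Lusztig functions \cite{KV}. For $G$ split, Lemaire and Mishra \cite{LM} added the central functions in the Hecke algebras of depth zero principal series, following the work of Haines on base change \cite{Hai}. The purpose of this paper is to give a simpler proof of their result.

\vskip2mm
\noindent{\bf 0.2.} --- Suppose $G$ is split, with split maximal torus $T$ and Weyl group $W$. Let $\chi_0$ be a depth zero character of the maximal compact subgroup $\ES{T}$ of $T(F)$. The roots $\alpha$ such that $\chi_0\circ\check\alpha=1$ are the roots of a split endoscopic group $G'$ with maximal torus $T$ \cite{R}. Let $W'$ be its Weyl group. A depth zero character $\eta$ of $\ES{T}$ inflates to characters $\rho_\eta$ and $\rho'_\eta$ of Iwahori subgroups of $G(F)$ and $G'(F)$. A function $f$ in the center $\ES{Z}(G(F),\rho_\eta)$ of the Hecke algebra of $\rho_\eta$ acts by scalars on principal series. For $w\in W$, the same scalars define a function $f'_w\in\ES{Z}(G'(F),\rho'_{{}^w\eta})$ (see \ref{the theorem}).

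\begin{thm}
For all $f\in\ES{Z}(G(F),\rho_\eta)$, the function $|W'|^{-1}\sum_{w\in W}f'_w$ is a transfer of $f$.
\end{thm}

The case $\eta=\chi_0$ is the main theorem of \cite{LM}, and the general case is its variant with two characters.

Our proof rests on the fundamental lemma for the unit at almost all places of a global field, stated as (FL) in \ref{orbital}. It is known when ${\rm char}(F)=0$, and when ${\rm char}(F)=p$ is large. In characteristic $p$ it is one of the three hypotheses of \cite[3.10]{LM}, and we do not need the other two. So we obtain the theorem in all the cases treated there. With the recent preprint of Bartling and Ito \cite{BI}, which proves (FL) in every positive characteristic, we obtain it for every $F$.

\vskip2mm
\noindent{\bf 0.3.} --- It is easier to prove a statement that does not mention the center. Let $\theta_t$ and $\theta'_t$, for $t\in T(F)$, be the Bernstein elements in the pro--$p$ Iwahori Hecke algebras of $G(F)$ and $G'(F)$. Let $W^*$ be the set of $w\in W$ such that $w^{-1}$ sends the positive roots of $G'$ to positive roots of $G$.

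\begin{thmstar}
For all $t\in T(F)$, the function $\bs\theta'_t=\sum_{w\in W^*}\theta'_{w(t)}$ is a transfer of $\theta_t$.
\end{thmstar}

Central functions are linear combinations of the $\theta_t$, and the theorem follows at once. The advantage of the theorem* is that $t\mapsto\theta_t$ is a group homomorphism. Let $a\in T(F)$ be strictly dominant. For large $n$, the function $\theta_{ta^n}=\theta_t\theta_a^n$ is supported on split classes, and the matching can be checked by hand. On a finite--dimensional space of cusp forms, the traces of these functions satisfy a linear recurrence in $n$. It can be run backwards to $n=0$, because $\theta_a$ is invertible. A simple trace formula, with test functions that single out one stable class, turns the identity at $n=0$ into the required identity of orbital integrals.

\vskip2mm
\noindent{\bf 0.4.} --- The proof in \cite{LM} goes through ``local data'', a family of character identities that detects transfer. In characteristic zero, an argument of Waldspurger \cite[2.6]{LM} extracts them from the existence of transfer and Arthur's spectral transfer \cite{A}. In general they are built from the stabilized elliptic part of the trace formula, Howe's finiteness theorem, and the theorem that endoscopic data equivalent almost everywhere are equivalent.

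None of these results is used here, nor are Roche's Hecke algebra isomorphisms. Our argument is still local--global. But it handles one function and one stable class at a time, it meets no endoscopic group other than $G'$, and it never decomposes a space of cusp forms into irreducible representations.

Several ingredients come from earlier work. The $\theta_t$ with $t$ strictly dominant are the elementary functions of Labesse \cite{Lab}. The idea of extrapolating from them is his, and it is central to \cite{Hai} and \cite{LM}. The comparison of simple trace formulas follows Clozel \cite{Cl} and Hales \cite{Hal}, and the counting argument of \ref{cusp} is adapted from \cite[5]{Hal}. Selecting an endoscopic character at an auxiliary elliptic place is a device used by Waldspurger \cite{W1}. The embedding of \ref{center} is also used in \cite{R,LM}. As in the recent papers \cite{J,Li} on base change, we do not pass to the adjoint group. Finally, in characteristic zero the theorem* is a dual form of a case of Hiraga's theorem \cite{Hi} that spectral transfer commutes with Jacquet modules. That theorem depends on \cite{A}, and we do not use it.

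\vskip2mm
\noindent{\bf 0.5.} --- In section \ref{statements} we deduce the theorem from the theorem*, and reduce the latter to the case where $G'$ is elliptic and the center of $G$ is a torus. Section \ref{local} treats the strictly dominant case and the recurrence. Section \ref{global} contains the global argument.

\section{Statements and reductions}\label{statements}

\subsection{Orbital integrals and transfer factors}\label{orbital}

Let $G$ be a split connected reductive group, with Borel pair $(B,T)$, roots $\Phi$, positive roots $\Phi_+$ and Weyl group $W$. Fix any element $s$ of the dual torus $\check T$, and put
$$
\Phi'=\{\alpha\in\Phi:\check\alpha(s)=1\},\qquad \Phi'_+=\Phi'\cap\Phi_+ .
$$
Let $G'$ be the split group with maximal torus $T$ and roots $\Phi'$. Objects attached to $G'$ carry a prime. The set
$$
W^*=\{w\in W: w^{-1}(\Phi'_+)\subset\Phi_+\}
$$
is a set of representatives for $W'\backslash W$. We use Chevalley models of $G$ and $G'$ over $\mathbb{Z}$. Over any local or global field, $G'$, $s$ and the inclusion $\check G'\subset\check G$ form an endoscopic datum. The situation of 0.2 is the one where $s$ generates the image of inertia under the Langlands parameter of an extension of $\chi_0$.

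{\it Throughout, $H$ denotes either $G$ or $G'$}, and $W_H$ is its Weyl group. Let $\mathfrak{c}=T/W$, and let $c:H\to T/W_H\to\mathfrak{c}$ be the map given by the Steinberg quotient. Let $\mathfrak{b}\subset T/W'$ be the image of the open set of points of $T$ with trivial stabilizer in $W$. We say that $\gamma\in H$ {\it lies over} $b\in\mathfrak{b}$ if $\gamma$ and $b$ have the same image in $T/W_H$. Such elements are the strongly $G$--regular ones.

Let $E$ be a field, and let $\gamma\in H(E)$, with centralizer $S$, lie over $b\in\mathfrak{b}(E^{\rm sep})$. Lift $b$ to $t\in T$. Conjugating $\gamma$ to $t$ identifies $S$ with $T$, and carries $s$ to an element $\kappa_b\in\check S$. It does not depend on the lift, and the map $b\mapsto\kappa_b$ is Galois equivariant.

If $b\in\mathfrak{b}(E)$, the elements of $H(E)$ over $b$ form a stable class, which is nonempty by Steinberg's theorem (\cite{St1}, and \cite[A.1.1]{HK} for arbitrary $E$). Their centralizers, in both groups, are identified with one torus $S_b$. Given one such element $\gamma$, the $H(E)$--classes over $b$ have representatives $\gamma_y$ indexed by
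$$
y\in\mathfrak{D}(E)=\ker[{\rm H}^1(E,S_b)\to{\rm H}^1(E,H)].
$$

Let $E$ be local. For $H=G$, let $\Delta(b,\gamma)$ be the transfer factor $\Delta_0$ of \cite[3.7]{LS} for a Chevalley pinning, including the term $\Delta_{\rm IV}$; see \cite{D1} for positive characteristic. For $H=G'$ put $\Delta=1$. We use the following properties.
\begin{enumerate}
\item[(1)] $\Delta$ is nowhere zero, and locally constant if $E$ is non--Archimedean. For a suitable sign in the Tate--Nakayama pairing, $\Delta(b,\gamma_y)=\langle y,\kappa_b\rangle\Delta(b,\gamma)$.
\item[(2)] If $t\in T(E)$ lies over $b$, then $\Delta(b,t)=|D_H(t)|^{1/2}|D_{G'}(t)|^{-1/2}$, where $D$ is the Weyl discriminant.
\item[(3)] If $b$ and $\gamma$ are rational over a global field, then $\Delta_v(b,\gamma)=1$ for almost all places $v$, and $\prod_v\Delta_v(b,\gamma)=1$.
\end{enumerate}
For (3) see \cite[6.4]{LS} and \cite[5]{D2}. The reason is the same in all characteristics. With global $a$--data and $\chi$--data, $\Delta_{\rm I}$ pairs a global cohomology class with a Galois invariant element, and the other terms are values of automorphic characters at rational points. Property (2) fixes the normalization, which is that of \cite{LM}. Since $s$ is arbitrary, it does not matter that some conventions replace $s$ by $s^{-1}$.

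For $f\in C_{\rm c}^\infty(H(E))$ and $b\in\mathfrak{b}(E)$, put
$$
\OO^H_b(f)=\sum_\gamma\Delta(b,\gamma)\,\OO_\gamma(f),
$$
where $\gamma$ runs over the $H(E)$--classes over $b$, and $\OO_\gamma$ is the orbital integral. The same measure on $S_b(E)$ is used for both groups. A function $f'$ is a {\it transfer} of $f$ if $\OO^{G'}_b(f')=\OO^G_b(f)$ for all $b$. For $E$ non--Archimedean, nearby points $b$ have isomorphic tori, and $\OO^H_b(f)$ is locally constant in $b$ when the measures are chosen accordingly.

The form of the fundamental lemma that we need is the following. It will be applied to the pair $(G,G')$ obtained after the reductions of \ref{elliptic} and \ref{center}.
\begin{enumerate}
\item[(FL)] Let $k$ be a global field of the same characteristic as $F$. For almost all places $v$ of $k$, the function $1_{G'(\mathfrak{o}_v)}$ is a transfer of $1_{G(\mathfrak{o}_v)}$, both groups being given volume $1$.
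\end{enumerate}
In characteristic zero this is due to Ng\^o and Waldspurger \cite{N,W2}. In characteristic $p$, it is known for $p$ large \cite{N,CCH}, for $p$ greater than twice the Coxeter number \cite{Wan}, and for all $p$ \cite[theorem 7.4]{BI}.

\subsection{Bernstein elements}\label{bernstein}

Let $\ES{I}\subset G(F)$ be the Iwahori subgroup of an alcove in the apartment of $T$. Let $\ES{I}_+$ be its pro--$p$ radical, and $\ES{T}_+=\ES{I}_+\cap T(F)$. Let $\ES{H}$ be the Hecke algebra of $\ES{I}_+$--biinvariant functions. For $n\in N_G(T)(F)$, put
$$
\tau_n=\vol(\ES{I}_+)^{-1}1_{\ES{I}_+n\ES{I}_+}.
$$
The braid and quadratic relations show that $\tau_n$ is invertible \cite{V}.

Call $t\in T(F)$ {\it dominant} if $|\alpha(t)|\le1$ for all $\alpha\in\Phi_+$, and {\it strictly dominant} if these inequalities are strict. For $t$ dominant we have $[\ES{I}_+t\ES{I}_+:\ES{I}_+]=\delta_B(t)^{-1}$, and we put $\theta_t=\delta_B(t)^{1/2}\tau_t$. By the Iwahori decomposition, this is multiplicative in $t$. It therefore extends uniquely to a homomorphism
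$$
T(F)/\ES{T}_+\to\ES{H}^\times,\qquad t\mapsto\theta_t,
$$
and then to a morphism of algebras $\theta:\mathbb{C}[T(F)/\ES{T}_+]\to\ES{H}$. The following facts are standard.
\begin{enumerate}
\item[(1)] If $z\in T(F)$ is central, then $\theta_{tz}$ is the translate of $\theta_t$ by $z$. On the support of $\theta_t$ we have $|\omega(g)|=|\omega(t)|$ for all algebraic characters $\omega$ of $G$.
\item[(2)] Let $\pi$ be an admissible representation, and $r_B(\pi)$ its normalized Jacquet module. The projection $\pi^{\ES{I}_+}\to r_B(\pi)^{\ES{T}_+}$ is bijective, and carries the action of $\theta_t$ to that of $t$.
\item[(3)] An element of $\ES{H}$ is determined by its action on the spaces $i_B^G(\mu)^{\ES{I}_+}$, where $\mu$ runs over the depth zero characters of $T(F)$ with trivial stabilizer in $W$.
\end{enumerate}
Fact (1) holds for dominant $t$, and the absolute values of the characters $\omega$ define a grading of $\ES{H}$. Fact (2) is Jacquet's lemma together with the invertibility of the $\tau_t$ \cite[7]{BK}. For (3), these characters are Zariski dense among all depth zero characters, and by (2) every irreducible representation with nonzero $\ES{I}_+$--fixed vectors embeds in a depth zero principal series.

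The measure $\theta_t\,dg$ does not depend on the Haar measure $dg$. Hence the theorem*, which we shall prove for arbitrary $s$, does not depend on the Haar measures of $G(F)$ and $G'(F)$.

\subsection{The theorem* implies the theorem}\label{the theorem}

Let $\eta$ be a depth zero character of $\ES{T}$, and $f\in\ES{Z}(G(F),\rho_\eta)$. If $\mu$ is a character of $T(F)$ extending a $W$--conjugate of $\eta$, then $f$ acts on $i_B^G(\mu)^{\rho_\eta}$ by a scalar $\lambda_\mu(f)$. This identifies $\ES{Z}(G(F),\rho_\eta)$ with the algebra of $W$--invariant regular functions of $\mu$ \cite[3--4]{Hai}. For $w\in W$, we define $f'_w\in\ES{Z}(G'(F),\rho'_{{}^w\eta})$ by
$$
\lambda'_\mu(f'_w)=\lambda_\mu(f)\quad\hbox{for all $\mu$ extending a $W'$--conjugate of ${}^w\eta$}.
$$

Let us compare with the notation of \cite[1.7]{LM}. There the function $\zeta_{w,\chi}({}^w\!f)$ acts on the principal series of $\mu$ by $\lambda_{\mu\chi}(f)$, and $\omega'_\chi$ is a character of $G'(F)$ that restricts to $\chi$ on $T(F)$. Thus $f'_w=(\omega'_\chi)^{-1}\zeta_{w,\chi}({}^w\!f)$, and $|W'|^{-1}\sum_wf'_w$ is the function denoted by $\bs\xi_{\chi_0}(f)$.

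The algebra $\mathbb{C}[T(F)/\ES{T}_+]$ is the ring of regular functions on the variety of depth zero characters. So it contains an element $\phi$ such that $\mu(\phi)=\lambda_\mu(f)$ if $\mu|_{\ES{T}}=\eta$, and $\mu(\phi)=0$ otherwise. For $\mu$ as in \ref{bernstein}.(3), we have $r_Bi_B^G(\mu)=\bigoplus_{w\in W}{}^w\mu$. By \ref{bernstein}.(2), $\theta(\phi)$ acts by $\lambda_\mu(f)$ on the $\eta$--eigenspace of $\ES{T}$ in $i_B^G(\mu)^{\ES{I}_+}$, and by zero on the other eigenspaces. So does $f$. The same argument applies to $G'$, and we get
$$
f=\theta(\phi),\qquad f'_w=\theta'({}^w\phi).
$$
By the theorem* and linearity, $\sum_{w\in W^*}f'_w$ is a transfer of $f$.

It remains to see that $f'_{w'w}$ and $f'_w$ have the same orbital integrals when $w'\in W'$. Let $n\in N_{G'}(T)(F)$ represent $w'$. The invertible element $\tau'_n$ carries the ${}^w\eta$--eigenspace of $\ES{T}$ onto the ${}^{w'w}\eta$--eigenspace. So $f'_{w'w}=\tau'_nf'_w\tau'^{-1}_n$, by \ref{bernstein}.(3). Orbital integrals vanish on commutators, and the theorem follows.

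\subsection{Reduction to $G'$ elliptic}\label{elliptic}

Let $M\supset T$ be the Levi subgroup of $G$ with roots $\Phi_M=\Phi\cap\mathbb{Q}\Phi'$, and $P$ a parabolic subgroup with Levi component $M$. Then $G'$ is an elliptic endoscopic group of $M$, for the same $s$. Let us show that the theorem* for $(M,G')$ implies it for $(G,G')$.

For $f\in C_{\rm c}^\infty(G(F))$, let $f^P$ be the normalized constant term of the average of $f$ under conjugation by $G(\mathfrak{o})$. We have the usual descent formulas
$$
\tr\sigma(f^P)=\tr(i_P^G\sigma)(f),\qquad
|D_M(\gamma)|^{1/2}\OO_\gamma(f^P)=|D_G(\gamma)|^{1/2}\OO_\gamma(f),
$$
for $\sigma$ an irreducible representation of $M(F)$ and $\gamma\in M(F)$ strongly $G$--regular. The $M(F)$--classes over $b$ correspond bijectively to the $G(F)$--classes over $b$, and $\Delta/\Delta_{\rm IV}$ is the same for $M$ and for $G$ \cite[I.3.1]{MW}. Hence $\OO^G_b(f)=\OO^M_b(f^P)$.

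Let $W^M$ be the set of $w\in W$ such that $w^{-1}(\Phi_M\cap\Phi_+)\subset\Phi_+$. By the geometric lemma, $r_Bi_P^G\sigma$ and $\bigoplus_{w\in W^M}{}^{w^{-1}}r_{B\cap M}(\sigma)$ have the same semisimplification. So \ref{bernstein}.(2) shows that
$$
(\theta_t)^P-\sum_{w\in W^M}\theta^M_{w(t)}
$$
has trace zero in every irreducible $\sigma$. Its regular orbital integrals then vanish, by Kazhdan's density theorem (\cite[theorem 0]{Ka1}, and \cite[theorem B]{Ka2} for split groups in positive characteristic). Finally, multiplication is a bijection $(W_M)^*\times W^M\to W^*$. This gives the reduction.

\subsection{Reduction to a connected center}\label{center}

Let $\mathfrak{Z}$ be the scheme--theoretic center of $G$. Put $G_1=(G\times T)/\mathfrak{Z}$ and $G'_1=(G'\times T)/\mathfrak{Z}$. These are extensions of the split torus $C=T/\mathfrak{Z}$ by $G$ and $G'$, and the center of $G_1$ is a torus. The group $G'_1$ is the endoscopic group of $G_1$ defined by any lift of $s$, and it is elliptic if $G'$ is. Let us show that the theorem* for $(G_1,G'_1)$ implies it for $(G,G')$.

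Give the pro--$p$ radical of $C(\mathfrak{o})$ volume $1$. Use this measure to extend the Haar measures of $G(F)$, $G'(F)$ and the $S_b(F)$ to the corresponding groups for $G_1$. The functions in $\ES{H}_1$ supported on the subgroup $G(F)\ES{T}_{1,+}$ form a subalgebra. Since $G(F)\ES{T}_{1,+}/\ES{I}_{1,+}=G(F)/\ES{I}_+$, restriction to $G(F)$ is a morphism from this subalgebra to $\ES{H}$. It sends $\theta^{G_1}_t$ to $\theta_t$ for $t\in T(F)$ dominant, hence for all $t\in T(F)$. The same holds for $G'$.

Now $\OO^H_b(f)$ is the integral of $\Delta(b,\cdot)f$ over the set of all $F$--points over $b$. This measured space does not change when $H$ is replaced by $H_1$. Nor does $\Delta$. Indeed its terms other than $\Delta_{{\rm III}_2}$ depend only on the roots and the simply connected cover, and the character $\Delta_{{\rm III}_2}$ for $G_1$ restricts to that for $G$, by functoriality of the Langlands correspondence for tori. This gives the reduction.

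When the center of $G$ is a torus, the derived group of $\check G$ is simply connected. Steinberg's connectedness theorem \cite[8.1]{St2} then says:
\begin{enumerate}
\item[(1)] $W'$ is the full stabilizer of $s$ in $W$.
\end{enumerate}

\section{The strictly dominant case and the recurrence}\label{local}

\subsection{Matching for $t$ strictly dominant}\label{dominant}

\begin{prop}
The theorem* holds when $t$ is strictly dominant.
\end{prop}

\begin{proof}
The elements $x\in t\ES{T}_+$ are strictly dominant, and $|D_G(x)|=\delta_B(t)^{-1}$. If $g^{-1}xg$ also lies in $t\ES{T}_+$, then $g$ normalizes $T$ and preserves the dominant chamber, so $g\in T(F)$. Hence the map
$$
\ES{T}_+\backslash\ES{I}_+\times t\ES{T}_+\to\ES{I}_+t\ES{I}_+,\qquad(k,x)\mapsto k^{-1}xk,
$$
is injective. Its Jacobian is $|D_G(x)|$, so its image has volume $\delta_B(t)^{-1}\vol(\ES{I}_+)$, which is the volume of the target. The image is compact, so the map is bijective.

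It follows that the support of $\theta_t$ consists of conjugates of elements $x\in t\ES{T}_+$. For such an $x$, we have $g^{-1}xg\in\ES{I}_+t\ES{I}_+$ if and only if $g\in T(F)\ES{I}_+$. Therefore $\OO_x(\theta_t)=\delta_B(t)^{1/2}\vol(\ES{T}_+)^{-1}$. For every strongly regular $x\in T(F)$, this gives
$$
|D_G(x)|^{1/2}\OO_x(\theta_t)=\vol(\ES{T}_+)^{-1}\sum_{w\in W}1_{w(t)\ES{T}_+}(x).
$$
For $w\in W^*$, the element $w(t)$ is strictly dominant for $G'$. Since $W=W'W^*$, the same formula applied to $G'$ shows that $|D_{G'}(x)|^{1/2}\OO_x(\bs\theta'_t)$ equals the same right hand side. A split stable class is a single conjugacy class, so \ref{orbital}.(2) gives the matching when $S_b$ is split. For the other $b$, both sides are zero.
\end{proof}

\subsection{A lemma on traces}\label{traces}

\begin{lem}
Let $A$ be a self--adjoint trace class operator on a Hilbert space. Let $Q$ and $R$ be bounded operators commuting with $A$, with $R$ invertible. If $\tr(A^mQR^n)=0$ for all $m\ge1$ and all $n\ge n_0$, then $\tr(AQ)=0$.
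\end{lem}

\begin{proof}
The eigenspace $V_\lambda$ of a nonzero eigenvalue $\lambda$ of $A$ has finite dimension, and is stable under $Q$ and $R$. Put $d_\lambda(n)=\tr(QR^n|V_\lambda)$, so that $\sum_\lambda|\lambda d_\lambda(n)|<\infty$. For $n\ge n_0$, the function $\sum_\lambda\lambda d_\lambda(n)/(1-\lambda z)$ is meromorphic on $\mathbb{C}$, and its Taylor series at $0$ vanishes by hypothesis. So its residues vanish, that is, $d_\lambda(n)=0$. By the Cayley--Hamilton theorem, the identity of $V_\lambda$ is a linear combination of the $R^n$ with $n\ge n_0$. Hence $d_\lambda(0)=0$ for all $\lambda$.
\end{proof}

\section{The local--global argument}\label{global}

From now on $G'$ is elliptic, and the center $Z$ of $G$ is a torus. A point $b\in\mathfrak{b}(E)$ is called {\it elliptic} if $S_b/Z$ is anisotropic over $E$. Over a finite or non--Archimedean local field, twisting $T$ by a Coxeter element of $W'$ gives a maximal torus of $G'$ that is anisotropic modulo $Z$.

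Choose a global field $k$ with no real place, and a place $v_0$ such that $k_{v_0}=F$. Let $\mathbb{A}$ be its ring of ad\`eles and $\Gamma$ its absolute Galois group. At the finite places $v\ne v_0$, we give $H(\mathfrak{o}_v)$ volume $1$.

\subsection{Functions with small support}\label{small}

Let $v$ be a finite place, and $S$ a maximal torus of $G'$ over $k_v$. Let $U\subset S(k_v)$ be a compact open set of strongly $G$--regular elements on which $c$ is injective. We say that the image $\Omega\subset\mathfrak{b}(k_v)$ of such a set $U$ is {\it small}. Small sets are compact and open, and form a basis of the topology. For $b\in\Omega$ we identify $S_b$ with $S$, and use a fixed measure on $S(k_v)$.

Let $j_1,\dots,j_N:S\to H$ represent the $H(k_v)$--classes of admissible embeddings; they are indexed by $\mathfrak{D}(k_v)$. The maps $(g,x)\mapsto g^{-1}j_i(x)g$ identify the disjoint union of the sets $\big(j_iS(k_v)\backslash H(k_v)\big)\times U$ with the open set of elements lying over points of $\Omega$. So there is a function $f^H_\Omega\in C^\infty_{\rm c}(H(k_v))$, supported on this open set, such that
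$$
\Delta(b,\gamma)\,\OO_\gamma(f^H_\Omega)=1/N\quad\hbox{whenever $\gamma$ lies over $b\in\Omega$}.\leqno(1)
$$
We do not claim that $f^{G'}_\Omega$ is a transfer of $f^G_\Omega$.

\begin{lem}
For each $b_1\in\mathfrak{b}(k_v)$, there is a function $f_v$ having a transfer $f'_v$ such that $\OO^{G'}_{b_1}(f'_v)\ne0$.
\end{lem}

\begin{proof}
Take $f_v=f^G_\Omega$ with $b_1\in\Omega$. The function $b\mapsto\OO^G_b(f_v)$ is locally constant and nonzero at $b_1$. It has compact support, because $\mathfrak{b}$ is finite over its image in $\mathfrak{c}$. Since $\OO^{G'}_b(f^{G'}_{\Omega'})=1_{\Omega'}(b)$ for every small set $\Omega'$, a linear combination of the $f^{G'}_{\Omega'}$ is a transfer of $f_v$.
\end{proof}

\subsection{Matching cusp forms}\label{cusp}

A function $f\in C^\infty_{\rm c}(H(k_v))$ is a {\it cusp form} if $\int_{N(k_v)}f(xny)\,dn=0$ for all $x,y$ and all unipotent radicals $N$ of proper parabolic subgroups. By the Iwasawa decomposition, a cuspidal function on the points of $H$ over the residue field, inflated to $H(\mathfrak{o}_v)$ and extended by zero, is a cusp form.

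\begin{lem}
For almost all places $v$, there are cusp forms $f_v$ on $G(k_v)$ and $f'_v$ on $G'(k_v)$ such that $f'_v$ is a transfer of $f_v$, and $\OO^{G'}_b(f'_v)\ne0$ for some $b$.
\end{lem}

\begin{proof}
Let $\mathbb{F}_q$ be the residue field at $v$, and $r=\dim T$. Let $S$ be a maximal torus of $G'$ over $\mathbb{F}_q$ with $S/Z$ anisotropic. Regard it also as a maximal torus of $G$, and let $W_S$ be the group of rational points of its Weyl group in $G$.

The elements of $S(\mathbb{F}_q)$ that are not strongly $G$--regular lie in a bounded number of proper $\mathbb{F}_q$--subgroups of $S$, each with a bounded number of components. So there are $O(q^{r-1})$ of them. An automorphism of a finite abelian group fixes as many characters as elements. So there are also $O(q^{r-1})$ characters of $S(\mathbb{F}_q)$ with nontrivial stabilizer in $W_S$. On the other hand, the $W_S$--invariant functions on $S(\mathbb{F}_q)$ form a space of dimension at least $(q-1)^r/|W|$. Hence, for $q$ large, there is a nonzero invariant function $\varphi$ that is supported on strongly $G$--regular elements and is a linear combination of characters with trivial stabilizer. This excludes only finitely many places.

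Regard $\varphi$ as a function on $\mathfrak{c}(\mathbb{F}_q)$, zero outside the image of $S(\mathbb{F}_q)$. The character formula \cite[4.2]{DL} gives, on $H(\mathbb{F}_q)$,
$$
\varphi\circ c=\sum_{S_1}|W_H(S_1)(\mathbb{F}_q)|^{-1}\,R^H_{S_1}(\varphi\circ c|_{S_1}),
$$
where $S_1$ runs over the classes of maximal tori of $H$, and $R^H_{S_1}$ is Deligne--Lusztig induction. If the term of $S_1$ is nonzero, there is an admissible $\mathbb{F}_q$--isomorphism $S\simeq S_1$, and it carries $\varphi$ to $\varphi\circ c|_{S_1}$. That term is then induced from characters in general position of a torus contained in no proper rational parabolic subgroup. So it is cuspidal \cite[8.3]{DL}.

Let $f_v$ and $f'_v$ be the cusp forms obtained from $\varphi\circ c$ for $H=G$ and $H=G'$. They are the products of $1_{G(\mathfrak{o}_v)}$ and $1_{G'(\mathfrak{o}_v)}$ by the same function on $\mathfrak{c}(\mathfrak{o}_v)$. So they match wherever (FL) holds. Finally, $\OO^{G'}_b(f'_v)\ne0$ if some point of the support of $f'_v$ lies over $b$, because $f'_v$ is constant on the elements of $G'(\mathfrak{o}_v)$ over $b$.
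\end{proof}

\subsection{The Archimedean places}\label{arch}

Suppose $k$ is a number field, and put $k_\infty=k\otimes\mathbb{R}$, a product of copies of $\mathbb{C}$. Let $\mathfrak{a}$ be the quotient of $T(k_\infty)$ by its maximal compact subgroup. Consider the convolution algebra of functions $h\in C^\infty_{\rm c}(H(k_\infty))$ that are biinvariant under a maximal compact subgroup in good position. With the usual measures, the Abel transform
$$
h\mapsto\big(t\mapsto|D_H(t)|^{1/2}\OO_t(h)\big)
$$
is an isomorphism of $*$--algebras from it onto $C^\infty_{\rm c}(\mathfrak{a})^{W_H}$. This is the spherical Paley--Wiener theorem \cite[6.6]{GV}.

Given $b_1\in\mathfrak{b}(k_\infty)$, choose a real, even, $W$--invariant function in $C^\infty_{\rm c}(\mathfrak{a})$ that is nonzero at the points defined by $b_1$. It is the Abel transform of functions $h$ on $G(k_\infty)$ and $h'$ on $G'(k_\infty)$. By \ref{orbital}.(2), we obtain:
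\begin{enumerate}
\item[(1)] $h$ and $h'$ are self--adjoint, $\OO^{G'}_{b_1}(h')\ne0$, and $h'^{*m}$ is a transfer of $h^{*m}$ for all $m\ge1$.
\end{enumerate}

\subsection{A simple trace formula}\label{formula}

Let $\varpi$ be a uniformizer of $F$, and $\Xi\subset Z(F)$ the group of values at $\varpi$ of the cocharacters of $Z$. We place $\Xi$ at $v_0$. Since $G'$ is elliptic, $\Xi H(k)\backslash H(\mathbb{A})$ has finite volume for both groups. Let $L_H$ be the cuspidal subspace of $L^2(\Xi H(k)\backslash H(\mathbb{A}))$. Every $f\in C^\infty_{\rm c}(H(\mathbb{A}))$ acts on $L_H$ by a trace class operator. If $k$ is a function field, the vectors of $L_H$ fixed by a compact open subgroup form a finite--dimensional space \cite{Har}.

For $f=\prod_vf_v$, put $\bar f_{v_0}=\sum_{z\in\Xi}f_{v_0}(z\,\cdot)$, and $\bar f_v=f_v$ for $v\ne v_0$. For $b\in\mathfrak{b}(k)$ elliptic, put
$$
\nu(b)=\vol(\Xi S_b(k)\backslash S_b(\mathbb{A}))\cdot|\ker^1(k,S_b)|.
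$$
This number is the same for both groups.

\begin{prop}
Let $v_0,v_1,v_2$ be distinct finite places. Suppose that $f_{v_1}$ is a cusp form, and that $f_{v_2}=f^H_\Omega$ for a small set $\Omega\subset\mathfrak{b}(k_{v_2})$ of elliptic points. Then
$$
\tr(f|L_H)=\sum_{b\in\mathfrak{b}(k)\cap\Omega}\frac{\nu(b)}{[\check S_b^\Gamma:Z(\check H)]}\prod_{v\ne v_2}\OO^H_b(\bar f_v),
$$
and only finitely many terms are nonzero.
\end{prop}

\begin{proof}
The condition at $v_1$ implies that $f$ maps $L^2$ into $L_H$, so its trace is the integral of its kernel over the diagonal. By the condition at $v_2$, only elliptic strongly $G$--regular elements contribute. This gives the simple trace formula of Deligne and Kazhdan \cite[4]{Hen}, with $\Xi$ in place of a central character:
$$
\tr(f|L_H)=\sum_\gamma\vol(\Xi H_\gamma(k)\backslash H_\gamma(\mathbb{A}))\prod_v\OO_\gamma(\bar f_v).\leqno(1)
$$
Here $\gamma$ runs over the $H(k)$--classes of such elements, and $H_\gamma$ is the centralizer. By the product formula, only finitely many $z\in\Xi$ contribute. Since $\mathfrak{c}(k)$ is closed and discrete in $\mathfrak{c}(\mathbb{A})$, only finitely many stable classes meet the support of $\prod_v\bar f_v$ at every place.

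Fix the stable class of an element $\gamma\in H(k)$ that lies, at $v_2$, over a point $b\in\Omega$. This point is unique. It is defined over $k^{\rm sep}$, but a priori not over $k$. Put $S=H_\gamma$. We use two facts from Galois cohomology.
\begin{enumerate}
\item[(a)] The set $\mathfrak{D}(k_v)$ is the annihilator of $Z(\check H)$ in ${\rm H}^1(k_v,S)$, the group dual to $\pi_0(\check S^{\Gamma_v})$.
\item[(b)] An element of $\bigoplus_v\mathfrak{D}(k_v)$ comes from $\mathfrak{D}(k)$ if and only if it is trivial on $\check S^\Gamma$. It then has $|\ker^1(k,S)|$ preimages.
\end{enumerate}
These follow from Tate--Nakayama duality, as in \cite{Lan,Ko}, in any characteristic. Indeed, let $1\to C\to\tilde H\to H\to1$ be a split $z$--extension. For $E=k$ or $k_v$, the set ${\rm H}^1(E,\tilde H)$ is trivial, by Hilbert's theorem 90 and the vanishing of ${\rm H}^1$ for simply connected groups (Kneser, Bruhat--Tits, Harder, Chernousov). So $\mathfrak{D}(E)$ is the kernel of ${\rm H}^1(E,S)\to{\rm H}^2(E,C)$. Local duality now gives (a). Global duality and the Hasse principle for the Brauer group give (b).

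Put $\OO^\kappa_\gamma(\bar f_v)=\sum_{y\in\mathfrak{D}(k_v)}\langle y,\kappa\rangle\OO_{\gamma_y}(\bar f_v)$. By (a), (b) and Fourier inversion on the finite group $\check S^\Gamma/Z(\check H)$, the contribution of our stable class to (1) is
$$
\frac{\vol(\Xi S(k)\backslash S(\mathbb{A}))\,|\ker^1(k,S)|}{[\check S^\Gamma:Z(\check H)]}
\sum_{\kappa\in\check S^\Gamma/Z(\check H)}\ \prod_v\OO^\kappa_\gamma(\bar f_v).\leqno(2)
$$
Since $S$ is elliptic at $v_2$, the finite group $\check S^{\Gamma_{v_2}}/Z(\check H)$ is dual to $\mathfrak{D}(k_{v_2})$. So \ref{orbital}.(1) and \ref{small}.(1) give
$$
\OO^\kappa_\gamma(f^H_\Omega)=
\begin{cases}
\Delta_{v_2}(b,\gamma)^{-1}&\hbox{if $\kappa\in\kappa_bZ(\check H)$},\\
0&\hbox{otherwise}.
\end{cases}
$$
Thus (2) vanishes unless $\kappa_b$ is fixed by $\Gamma$. This condition is equivalent to $b\in\mathfrak{b}(k)$. For $H=G'$, both hold automatically. For $H=G$, the map $b\mapsto\kappa_b$ on the points of $\mathfrak{b}$ above $c(\gamma)$ is Galois equivariant, and it is injective by \ref{center}.(1).

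If $b\in\mathfrak{b}(k)$, only $\kappa=\kappa_b$ remains in (2). By \ref{orbital}.(3), we may replace $\Delta_{v_2}(b,\gamma)^{-1}$ by $\prod_{v\ne v_2}\Delta_v(b,\gamma)$. Then \ref{orbital}.(1) shows that (2) is the term indexed by $b$ in the proposition. Conversely, each $b\in\mathfrak{b}(k)\cap\Omega$ comes from exactly one stable class in $H(k)$.
\end{proof}

\subsection{End of the proof}\label{end}

For $t\in T(F)$ and $b\in\mathfrak{b}(F)$, put
$$
\ES{E}_b(t)=\OO^G_b(\theta_t)-\OO^{G'}_b(\bs\theta'_t),\qquad
\bar{\ES{E}}_b(t)=\sum_{z\in\Xi}\ES{E}_b(tz).
$$
By \ref{bernstein}.(1), at most one term of this sum is nonzero. Suppose that the theorem* fails for some $t$, which we now fix. Then $\bar{\ES{E}}_b(t)\ne0$ on a nonempty open subset of $\mathfrak{b}(F)$.

Choose a place $v_1\ne v_0$ and functions $f_{v_1},f'_{v_1}$ as in the lemma of \ref{cusp}. Choose a third finite place $v_2$. The split group $G'$ is a rational variety, so it satisfies weak approximation. Hence there is an element $\delta\in G'(k)$, lying over a point $b_1\in\mathfrak{b}(k)$, such that
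$$
\bar{\ES{E}}_{b_1}(t)\ne0,\qquad\OO^{G'}_{b_1}(f'_{v_1})\ne0,\qquad\hbox{$b_1$ is elliptic at $v_2$}.
$$
At every other finite place $v$, choose a function $f_v$ with a transfer $f'_v$ such that $\OO^{G'}_{b_1}(f'_v)\ne0$. We take the pair of (FL) when it is available and $\delta\in G'(\mathfrak{o}_v)$, and use the lemma of \ref{small} at the finitely many remaining places. At $v_2$, take $f^G_\Omega$ and $f^{G'}_\Omega$ for a small neighborhood $\Omega$ of $b_1$ consisting of elliptic points. If $k$ is a number field, take $h$ and $h'$ as in \ref{arch}.

Fix a strictly dominant $a\in T(F)$. For $m\ge1$ and $n\ge0$, complete these choices to functions $f_{m,n}$ on $G(\mathbb{A})$ and $f'_{m,n}$ on $G'(\mathbb{A})$, with components $\theta_{ta^n}$ and $\bs\theta'_{ta^n}$ at $v_0$, and $h^{*m}$ and $h'^{*m}$ at infinity. For a function field the index $m$ plays no role. Put $\iota=[Z(\check G'):Z(\check G)]^{-1}$ and
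$$
u(m,n)=\tr(f_{m,n}|L_G)-\iota\,\tr(f'_{m,n}|L_{G'}).
$$
The two functions match outside $v_0$ and $v_2$. So the proposition of \ref{formula}, applied to both groups, gives
$$
u(m,n)=\sum_{b\in\mathfrak{b}(k)\cap\Omega}\frac{\nu(b)}{[\check S_b^\Gamma:Z(\check G)]}\;\bar{\ES{E}}_b(ta^n)\prod_{v\ne v_0,v_2}\OO^{G'}_b(f'_{m,n,v}).\leqno(1)
$$
For $(m,n)=(1,0)$, the sum has finitely many nonzero terms, and the term of $b_1$ is one of them. Shrinking $\Omega$ removes the others and does not change this one. So we may assume that
$$
u(1,0)\ne0.\leqno(2)
$$
On the other hand, there is an $n_0$ such that $ta^nz$ is strictly dominant for all $n\ge n_0$ and all $z\in\Xi$. By (1) and the proposition of \ref{dominant},
$$
u(m,n)=0\quad\hbox{for all $m\ge1$ and $n\ge n_0$}.\leqno(3)
$$

Let $g$ and $g'$ be the products of the chosen functions at the finite places other than $v_0$. Let $J$ and $J'$ be compact open subgroups of the finite ad\`ele groups, with factors $\ES{I}_+$ and $\ES{I}'_+$ at $v_0$, under whose other factors $g$ and $g'$ are biinvariant. On the Hilbert space
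$$
V=L_G^J\oplus\bigoplus_{w\in W^*}L_{G'}^{J'},
$$
consider the operators
$$
A=h\oplus\bigoplus_wh',\qquad
Q=g\,\theta_t\oplus\bigoplus_w\big(-\iota\,g'\theta'_{w(t)}\big),\qquad
R=\theta_a\oplus\bigoplus_w\theta'_{w(a)}.
$$
For a function field, $V$ has finite dimension and we take $A=1$. In both cases $A$ is self--adjoint and of trace class, it commutes with $Q$ and $R$, and $R$ is invertible. Since $\theta$ and $\theta'$ are homomorphisms, we have
$$
u(m,n)=\tr(A^mQR^n).
$$
By (3) and the lemma of \ref{traces}, $u(1,0)=0$. This contradicts (2). The theorem* is proved, and with it the theorem. \qed

\end{document}
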